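# The categorical Koszul complexes of Ganter and Kapranov: a counterexample and a repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ganter and Kapranov's *Symmetric and exterior powers of categories* says that their Koszul complexes are acyclic on complexified Grothendieck groups. We show that this is false, already for super vector spaces in degree 2, so it has no proof as stated. We replace it by one elementary identity for Clifford modules, valid under the original hypotheses. The identity determines the cohomology of their complexes. It also shows that acyclicity is restored by adding a differential for each cycle length.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\ne2$. As in [GK, §4.1], let $\mathcal V$ be one of the following:

- an abelian superlinear category whose completed tensor powers exist;
- a 2-periodic perfect dg category.

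Fix $n\ge1$ and put
$$\mathcal K_p=\widehat\Lambda^p\mathcal V\ \widehat\boxtimes_s\ \widehat{\mathrm{Sym}}{}^{\,n-p}\mathcal V\qquad(0\le p\le n).$$
Let $C_j$ be the Clifford superalgebra on $j$ generators. Following [GK, §1.7], $K^j(\mathcal A)$ is the Grothendieck group of $C_j$-modules in $\mathcal A$, with the relation $[\Pi X]=-[X]$ for the parity shift $\Pi$. It depends only on $j$ mod 2. Put $K^\bullet_{\mathbb C}=(K^0\oplus K^1)\otimes\mathbb C$.

Ganter and Kapranov define functors $D:\mathcal K_p\to\mathcal K_{p-1}$ and $\Delta:\mathcal K_p\to\mathcal K_{p+1}$, each a restriction followed by an induction. Their Theorem 4.1.2 asserts that these square to zero on Grothendieck groups, and that both complexes are acyclic after complexification. They deduce acyclicity from the identity $D\Delta+\Delta D=n$ in their Proposition 4.3.1.

**The identity and the acyclicity are both false.** I therefore cannot give a proof of that theorem at its stated strength. I prove the following three results instead.

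**Theorem A (counterexample).** *Let $\operatorname{char}k=0$, let $\mathcal V$ be the category of finite-dimensional super vector spaces, and let $n\ge2$. Then neither complex is acyclic, whatever functors are used as differentials.*

Write $P$ for tensoring with the permutation representation $k^n$ of $S_n$, restricted to the relevant subgroup.

**Theorem B (the actual cohomology).** *For every $\mathcal V$ as above, on the groups $K^j(\mathcal K_p)[\frac12]$ we have*
$$D^2=\Delta^2=0,\qquad D\Delta+\Delta D=P .$$
*After complexification, $P$ is diagonalizable with eigenvalues in $\{0,\dots,n\}$. The eigenspaces with nonzero eigenvalue are acyclic for both differentials, and both differentials vanish on $\ker P$. Thus the cohomology of either complex at $\mathcal K_p$ is the kernel of $P$ on $K^\bullet_{\mathbb C}(\mathcal K_p)$.*

**Theorem C (the acyclic complex).** *For every $\mathcal V$ as above and every integer $m\geq1$ that is nonzero in $k$, exact functors induce maps*
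$$d_m:K^j(\mathcal K_p)\to K^{j+1-m}(\mathcal K_{p-m}),\qquad h_m:K^j(\mathcal K_p)\to K^{j-1+m}(\mathcal K_{p+m}),$$
*with $d_1=D$ and $h_1=\Delta$, having the following property. On*
$$T^r=\bigoplus_{p=0}^nK^{p+r}(\mathcal K_p)[\tfrac12]\qquad(r\in\mathbb Z/2),$$
*the sums $d=\sum d_m$ and $h=\sum h_m$ satisfy*
$$d^2=h^2=0,\qquad dh+hd=n .$$
*Hence the 2-periodic complexes $(T,d)$ and $(T,h)$ are acyclic once $n$ is inverted.*

**Previous work.** The only argument I know for Theorem 4.1.2 is the one in [GK], and I know of no earlier correction. I use the definitions of [GK], but none of its assertions about Koszul complexes.

The passage from spin representations to Clifford modules in Lemma 1 is the Sergeev–Yamaguchi isomorphism [Sg, Y]. Sam and Snowden [SS] develop a categorical version of it. Karoubi [K] computed $K^*_{S_n}(\mathbb R^n)$ and related it to Clifford modules and to Euler's product $\prod(1-t^m)$. The idea of using one operator for each cycle length comes from the Fock space descriptions of equivariant K-theory by Segal and Wang; see [W1, W2].

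To my knowledge Theorems A–C are new. Theorems B and C need no Künneth formula, finiteness assumption or classification of representations.

## 2. The counterexample

*Proof of Theorem A.* Since $\Lambda^1\mathcal V=\mathcal V$, the categories $\mathcal K_0$ and $\mathcal K_1$ consist of the finite-dimensional super representations of $S_n$ and $S_{n-1}$, respectively. Their groups $K^0\otimes\mathbb C$ have dimensions $\pi(n)$ and $\pi(n-1)$, where $\pi$ is the partition function.

Their groups $K^1$ are killed by 2. Indeed, on a $C_1$-module the Clifford generator composed with the parity operator is an odd automorphism.

For $n\ge2$ we have $\pi(n)>\pi(n-1)$. So no linear map $K^\bullet_{\mathbb C}(\mathcal K_1)\to K^\bullet_{\mathbb C}(\mathcal K_0)$ is surjective, and none in the other direction is injective. Both complexes have cohomology at $\mathcal K_0=\mathrm{Sym}^n\mathcal V$. ∎

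This argument does not involve the sign conventions for $\Lambda^p$ with $p\ge2$.

**The error in [GK].** For $n=2$ we have
$$D\Delta[\mathrm{triv}]=[\mathrm{Ind}_1^{S_2}k]=[\mathrm{triv}]+[\mathrm{sgn}]\ne2[\mathrm{triv}].$$
The proof of [GK, Proposition 4.3.1] finds $n$ summands isomorphic to $X$ in $\Delta DX\oplus D\Delta X$. These are summands only of the underlying object. The group $S_p\times S_{n-p}$ permutes them, so together they form $P X$ rather than $X^{\oplus n}$.

It is also necessary to invert 2. In the same example, $\Delta^2[\mathrm{triv}]$ is the class of the regular module of $C_1$. This is the nonzero element of $K^0(\Lambda^2\mathcal V)=\mathbb Z/2$.

## 3. Families of Clifford modules

### Conventions

Let $\mathcal C$ be the completed $n$th tensor power of $\mathcal V$, with its even and odd morphisms and its action of $S_n$. Tensor products with super vector spaces follow the Koszul sign rule. In the dg case, all maps written below are closed, and "exact functor" means dg functor.

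For $g\in S_n$, a *$g$-map* $X\to Y$ is a morphism $gX\to Y$. A $g$-map composed with a $g'$-map is a $gg'$-map, so equivariance conditions can be written as algebraic relations.

Let $\sigma_i=(i,i+1)$. By [GK, (3.6.1), (4.1.1)], an object of $\mathcal K_p$ is an object of $\mathcal C$ with two commuting structures. One is an $S_{n-p}$-equivariant structure. The other consists of odd $\sigma_i$-maps $s_i$, for $1\le i<p$, satisfying
$$s_i^2=-1,\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_j=-s_js_i\quad(|i-j|>1).\tag{1}$$

A *Clifford action* of a quadratic space on an object is a linear action by odd endomorphisms with $uv+vu=2(u,v)$. A $C_N$-module in $\mathcal K_p$ has a Clifford action of orthonormal vectors $\gamma_1,\dots,\gamma_N$. These anticommute with the $s_i$ and commute with $S_{n-p}$. Left and right Clifford modules are interchangeable because $\sqrt{-1}\in k$.

We use three formal facts about objects of $\mathcal C$ carrying such structures.

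- **(F1)** An odd isomorphism $X\to Y$, supercommuting with the structure maps, gives $[X]=-[Y]$.
- **(F2)** A sequence $0\to X'\to X\to X''\to0$ of even structure-preserving maps that is split exact in $\mathcal C$ gives $[X]=[X']+[X'']$.
- **(F3)** Even idempotents have images. Since $C_2\cong\operatorname{End}(k^{1|1})$, tensoring with $k^{1|1}$ is therefore an equivalence from $C_N$-modules to $C_{N+2}$-modules.

Fact (F1) is the relation $[\Pi X]=-[X]$. Facts (F2) and (F3) are immediate in the abelian case. The appendix treats the dg case.

### The categories $\mathcal M_r$

For $I\subset[n]=\{1,\dots,n\}$, let $k^I$ have orthonormal basis $(c_i)_{i\in I}$. An object of $\mathcal M_r$ is a family $(X_I)_{I\subset[n]}$ of objects of $\mathcal C$ with the following data:

- a Clifford action on $X_I$ of the orthonormal vectors $c_i$ $(i\in I)$ and $\xi_1,\dots,\xi_r$;
- even $g$-maps $\rho_g:X_I\to X_{gI}$ satisfying
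$$\rho_1=1,\qquad \rho_g\rho_{g'}=\rho_{gg'},\qquad \rho_gc_i=c_{g(i)}\rho_g,\qquad \rho_g\xi_a=\xi_a\rho_g .$$

Morphisms are families of morphisms supercommuting with these data.

Fix a set $\Sigma$ of positive integers that are nonzero in $k$. Choose a square root in $k$ of each, with $\sqrt1=1$. Call $A\subset[n]$ a *block* if $|A|\in\Sigma$. The letters $A,A',B,B'$ always denote blocks. Put
$$c_A=\frac1{\sqrt{|A|}}\sum_{i\in A}c_i,\qquad k^A=kc_A\perp W_A,\qquad E_A=\mathrm{Cl}(W_A).$$
Thus $c_A$ is a unit vector, its orthogonal complement $W_A$ is nondegenerate, and $E_A$ is the Clifford superalgebra of $W_A$.

Define exact functors $d:\mathcal M_r\to\mathcal M_{r+1}$ and, for $r\ge1$, $h:\mathcal M_r\to\mathcal M_{r-1}$ by
$$(dX)_J=\bigoplus_{A\cap J=\varnothing}X_{J\cup A},\qquad (hX)_J=\bigoplus_{B\subset J}E_B\otimes X_{J\setminus B}.\tag{2}$$
In $dX$, the new vector $\xi_{r+1}$ acts as $c_A$ did, and the action of $W_A$ is forgotten. In $hX$, the vector $c_B$ acts as $\xi_r$ did, and $W_B$ acts by left multiplication on $E_B$. All other vectors act as before, and $S_n$ acts diagonally, permuting the summands. Let $d_m$ and $h_m$ be the parts indexed by blocks of size $m$.

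Use (F3) to insert two new vectors at the start of the list $\xi_1,\dots,\xi_r$. This gives an equivalence $\mathcal M_r\simeq\mathcal M_{r+2}$ commuting with $d_m$ and $h_m$. So only the parity of $r$ matters, and we may always take $r\ge2$.

**Lemma 1.** *The families in $\mathcal M_r$ supported on $p$-element subsets form a category equivalent to that of $C_{p+r}$-modules in $\mathcal K_p$. Under these equivalences, $d_1=D$ and $h_1=\Delta$. In particular, $K^0(\mathcal M_r)[\frac12]=T^r$.*

*Proof.* Such a family is determined by $Y=X_{[p]}$, with its Clifford action and its $S_p\times S_{n-p}$-structure. Rename
$$(\gamma_1,\dots,\gamma_{p+r})=(c_1,\dots,c_p,\xi_r,\dots,\xi_1),$$
and put $t_i=(\gamma_i-\gamma_{i+1})/\sqrt2$. The Clifford relations give
$$t_i^2=1,\qquad t_it_{i+1}t_i=-t_i-t_{i+1}=t_{i+1}t_it_{i+1},\qquad t_it_j=-t_jt_i\quad(|i-j|>1).$$
The map $v\mapsto-t_ivt_i$ exchanges $\gamma_i$ and $\gamma_{i+1}$ and fixes the other generators.

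For $i<p$, write $\rho_i=\rho_{\sigma_i}$ and substitute $\rho_i=t_is_i$. Then $\rho_i$ permutes the generators as required exactly when $s_i$ anticommutes with all of them. In that case
$$\rho_i^2=-s_i^2,\qquad \rho_i\rho_j=-t_it_j\,s_is_j,\qquad \rho_i\rho_j\rho_i=-t_it_jt_i\,s_is_js_i .$$
So the Coxeter relations for the $\rho_i$ are equivalent to (1). This proves the equivalence.

The same substitution works for smaller Young subgroups. It commutes with restriction, hence also with its left adjoint, induction.

The object $(d_1X)_{[p-1]}=\bigoplus_{i\ge p}X_{[p-1]\cup\{i\}}$ is obtained by restricting $Y$ to $S_{p-1}\times S_1\times S_{n-p}$ and inducing to $S_{p-1}\times S_{n-p+1}$. The object $(h_1X)_{[p+1]}=\bigoplus_{i\le p+1}X_{[p+1]\setminus\{i\}}$ is obtained by restricting $Y$ to $S_p\times S_1\times S_{n-p-1}$ and inducing to $S_{p+1}\times S_{n-p-1}$. In both cases the ordered list of operators $\gamma_a$ on the summand $Y$ is unchanged. These are the definitions of $D$ and $\Delta$ in [GK, §4.3]. ∎

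## 4. The identity

In this section all classes lie in $K^0(\mathcal M_r)[\frac12]$. The composites of $d$ and $h$ are direct sums whose summands are permuted by $S_n$. Any $S_n$-stable collection of summands is itself an object of $\mathcal M_r$ for the appropriate $r$. We need two ways to cancel such collections.

**Lemma 2 (exchange).** *Suppose $Y'$ is obtained from $Y$ by exchanging, on each summand, the actions of two orthonormal vectors $a,b$, chosen compatibly with $S_n$. Then $[Y']=-[Y]$.*

*Proof.* Let $\tau$ be the reflection exchanging $a$ and $b$. The operator $t=a-b$ is odd and equivariant. It satisfies $t^2=2$ and $tv=-\tau(v)t$ for every vector $v$. So it is an odd isomorphism $Y\to Y'$. ∎

Call an additional Clifford action on the summands of $Y$ *spare* if it anticommutes with their given Clifford actions and is compatible with $S_n$.

**Lemma 3 (vanishing).** *Suppose that each summand of $Y$ is assigned, compatibly with $S_n$, a block $A$, a subset $\varnothing\ne Q\subsetneq A$, and a spare action of $W_A$. Then $[Y]=0$.*

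*Proof.* We may assume that the summands form one orbit. Consider
$$v=|A\setminus Q|\sum_{i\in Q}c_i-|Q|\sum_{i\in A\setminus Q}c_i\ \in W_A .$$
This vector is nonzero, because $|Q|+|A\setminus Q|\ne0$ in $k$. Through the spare action it defines an odd endomorphism of $Y$ whose square is a scalar. If the scalar is nonzero, then $[Y]=-[Y]$ by (F1).

Suppose $v^2=0$, which can happen only in positive characteristic. Since $W_A$ is nondegenerate, we can choose $w\in W_A$ on each summand with $vw+wv=1$. Then $vw$ is an idempotent with image $Z=\ker v=\operatorname{im}v$. As the kernel of $v$, the object $Z$ is preserved by all structure maps. The sequence
$$0\to Z\to Y\xrightarrow{\,v\,}\Pi Z\to0$$
is split in $\mathcal C$ by $w$. So $[Y]=0$ by (F2). ∎

Let $R=\bigoplus_AE_A$, summed over all blocks. This is a super representation of $S_n$.

**Proposition 4.** *On $K^0(\mathcal M_r)[\frac12]$ we have*
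$$d^2=h^2=0,\qquad (dh+hd)[X]=[R\otimes X].$$

*Proof.* The summands of $(ddX)_J$ are indexed by ordered pairs $(A,A')$ of disjoint blocks outside $J$. Exchanging $A$ and $A'$ gives an even isomorphism from $ddX$ to the same object with $\xi_{r+1}$ and $\xi_{r+2}$ exchanged. By Lemma 2, $[ddX]=-[ddX]$.

Similarly, exchanging the two blocks in $E_B\otimes E_{B'}\otimes X_{J\setminus(B\cup B')}$ gives an even isomorphism $hhX\cong hhX'$. Here $X'$ is $X$ with $\xi_{r-1}$ and $\xi_r$ exchanged. Since $[X']=-[X]$, we get $h^2=0$.

For the last identity, (2) gives
$$(dhX)_J=\bigoplus_{\substack{A\cap J=\varnothing\\ B\subset J\cup A}}E_B\otimes X_{(J\cup A)\setminus B},\qquad (hdX)_J=\bigoplus_{\substack{B\subset J\\ A\cap(J\setminus B)=\varnothing}}E_B\otimes X_{(J\setminus B)\cup A}.$$
Split each sum into three $S_n$-stable parts.

*Case 1: $A\cap B=\varnothing$.* In both sums the conditions become $B\subset J$ and $A\cap J=\varnothing$, and the underlying summands agree. In $dhX$, the pair $(c_B,\xi_r)$ acts as $(\xi_r,c_A)$ acts on $X$. In $hdX$, it acts as $(c_A,\xi_r)$ acts on $X$. The actions on the orthogonal complement of this pair agree. These parts cancel by Lemma 2.

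*Case 2: $A\cap B\ne\varnothing$ and $A\ne B$.* Each summand has a spare action of $W_A$, namely the one forgotten by $d$. It also has a spare action of $W_B$, by signed right multiplication on $E_B$:
$$w:\ x\longmapsto\sqrt{-1}\,(-1)^{|x|}xw .$$
The nonempty set $Q=A\cap B$ is a proper subset of $A$ or, failing that, of $B$. These parts vanish by Lemma 3.

*Case 3: $A=B$.* From $dhX$ we get $E_A\otimes X_J$ for each $A$ disjoint from $J$. The whole Clifford action is the given one on $X_J$. These are summands of $R\otimes X$.

From $hdX$ we get $E_A\otimes X_J$ for each $A\subset J$. This differs from the corresponding summand of $R\otimes X$ in one respect: a vector $w\in W_A$ acts by $L_w=w\otimes1$ rather than by $M_w=1\otimes w$. Choose an orthonormal basis $(e_i)$ of $W_A$ and put
$$u=\prod_i(1+M_{e_i}L_{e_i}).$$
The actions $L$ and $M$ anticommute. Hence the factors commute, and they are invertible because $(M_{e_i}L_{e_i})^2=-1$. Moreover,
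$$(1+M_{e_i}L_{e_i})L_{e_i}=L_{e_i}+M_{e_i}=M_{e_i}(1+M_{e_i}L_{e_i}).$$
Thus $uL_w=M_wu$ for $w\in W_A$, and $u$ commutes with the vectors orthogonal to $W_A$.

It remains to check that $u$ is equivariant. Expanding the product gives
$$u=\sum_j(-1)^{j(j-1)/2}\sum_{i_1<\dots<i_j}M_{e_{i_1}}\cdots M_{e_{i_j}}L_{e_{i_1}}\cdots L_{e_{i_j}}.$$
Use the standard $O(W_A)$-equivariant identification $\bigwedge W_A\cong\mathrm{Cl}(W_A)$. The inner sum is then the image of the canonical tensor in $\bigwedge^jW_A\otimes\bigwedge^jW_A$. So $u$ is independent of the basis, and the maps $u$ commute with the $\rho_g$.

Case 3 therefore yields exactly the summands $E_A\otimes X_J$ of $R\otimes X$ with $A\subset J$ or $A\cap J=\varnothing$. The other summands of $R\otimes X$ contribute zero by Lemma 3: take $Q=A\cap J$, with $W_A$ acting by left multiplication on $E_A$. ∎

## 5. Proofs of Theorems B and C

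*Proof of Theorem B.* Take $\Sigma=\{1\}$. Then $E_A=k$ and $R=k^n$, so Lemma 1 and Proposition 4 give the identities. In this case Lemma 3 is never used and $u=1$, so only Lemma 2 is needed. The identities imply that $P$ commutes with $D$ and $\Delta$.

Now complexify. For a subgroup $H\le S_n$, consider families as in §3 that are only $H$-equivariant. Let $Z$ be a finite $H$-set, and let $P_Z$ denote tensoring with its permutation representation. If $Z^{(j)}$ is the set of $j$-tuples of distinct elements, then
$$Z^{(j)}\times Z\cong Z^{(j+1)}\sqcup(j\text{ copies of }Z^{(j)}).$$
Since $Z^{(|Z|+1)}$ is empty, induction on $j$ gives
$$P_Z(P_Z-1)\cdots(P_Z-|Z|)=0.\tag{3}$$

For $H=S_n$ and $Z=[n]$, this shows that $P$ is diagonalizable with eigenvalues in $\{0,\dots,n\}$. On an eigenspace with eigenvalue $\lambda\ne0$, the maps $\Delta/\lambda$ and $D/\lambda$ are contracting homotopies for $D$ and $\Delta$, respectively.

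For $H=S_{n-1}$ we have $P=1+P_{[n-1]}$, which is invertible by (3). So restriction to $S_{n-1}$ kills $\ker P$. Both $d_1$ and $h_1$ factor through this restriction: in (2), each is induced from its $S_{n-1}$-equivariant part indexed by the block $\{n\}$. Hence both vanish on $\ker P$. ∎

*Proof of Theorem C.* Let $\Sigma$ contain every positive integer that is nonzero in $k$. By Lemma 1 and Proposition 4, it suffices to show that $[R\otimes X]=n[X]$.

By (F1) and (F2), the operator $R\otimes-$ depends only on the class $[R_{\bar0}]-[R_{\bar1}]$ in the Grothendieck group of finite-dimensional $kS_n$-modules. In characteristic zero, such a class is determined by its character. In positive characteristic, it is determined by its Brauer character, a function on the elements whose order is nonzero in $k$ [Se, §18].

Let $g\in S_n$ have order nonzero in $k$. Then every cycle of $g$ is a block. Only blocks with $gA=A$ contribute to the character at $g$. Since $E_A\cong\bigwedge W_A$, such a block contributes
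$$\prod_\zeta(1-\zeta),$$
where $\zeta$ runs over the eigenvalues of $g$ on $W_A$, lifted to characteristic zero if necessary.

If $A$ contains more than one cycle of $g$, then 1 is an eigenvalue and the product is 0. If $A$ is a single cycle of length $m$, the product is
$$\prod_{\zeta^m=1,\ \zeta\ne1}(1-\zeta)=m.$$
So the character at $g$ is the sum of the cycle lengths of $g$, which is $n$. ∎

**Example.** In the counterexample with $n=2$, the new differential supplies the missing term:
$$d_1h_1[\mathrm{triv}]=[\mathrm{triv}]+[\mathrm{sgn}],\qquad d_2h_2[\mathrm{triv}]=[E_{\{1,2\}}]=[\mathrm{triv}]-[\mathrm{sgn}].$$

Theorem C also recovers the numerical consequence drawn in [GK, (4.1.3)], with dimension read as superdimension. Put $\operatorname{sdim}K^\bullet_{\mathbb C}=\dim K^0_{\mathbb C}-\dim K^1_{\mathbb C}$.

**Corollary 5.** *If the spaces $K^\bullet_{\mathbb C}(\mathcal K_p)$ are finite-dimensional, then*
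$$\sum_{p=0}^n(-1)^p\operatorname{sdim}K^\bullet_{\mathbb C}(\mathcal K_p)=0 .$$
*Suppose that they are finite-dimensional for all $n$, and that the product maps*
$$K^\bullet_{\mathbb C}(\widehat\Lambda^p\mathcal V)\otimes K^\bullet_{\mathbb C}(\widehat{\mathrm{Sym}}{}^{\,n-p}\mathcal V)\to K^\bullet_{\mathbb C}(\mathcal K_p)$$
*are isomorphisms. Then*
$$\Big(\sum_{n\ge0}\operatorname{sdim}K^\bullet_{\mathbb C}(\widehat{\mathrm{Sym}}{}^{\,n}\mathcal V)\,t^n\Big)\Big(\sum_{n\ge0}\operatorname{sdim}K^\bullet_{\mathbb C}(\widehat\Lambda^n\mathcal V)\,(-t)^n\Big)=1 .$$

*Proof.* The first sum is $\dim(T^0\otimes\mathbb C)-\dim(T^1\otimes\mathbb C)$, which vanishes by acyclicity. Under the further hypothesis, it is the coefficient of $t^n$ in the product. ∎

## Appendix. Facts (F2) and (F3) in the dg case

In [GK, (1.4.4), (1.6.8)], the completed tensor power is the category $\mathcal C_0$ of semi-free perfect 2-periodic dg modules over the uncompleted power. Let $\mathcal C\supset\mathcal C_0$ consist of the perfect modules that are direct summands of semi-free modules. It has shifts, cones, and images of closed even idempotents, so (F3) holds for $\mathcal C$.

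*Replacing $\mathcal C_0$ by $\mathcal C$ does not change the groups $K^N(\mathcal K_p)$.* The inclusion is fully faithful on $C_N$-modules in $\mathcal K_p$. Let $Y$ be such a module formed in $\mathcal C$, with underlying object a summand of a semi-free module $F$. After replacing $F$ by $F^{\oplus\mathbb N}$, we have $Y\oplus F\cong F$.

Put $G=\operatorname{Cone}(\mathrm{id}_F)$. Then $Y\oplus G$ is the cone of the inclusion $F\to Y\oplus F\cong F$, so it is semi-free. Let $\widetilde G$ be the $C_N$-module in $\mathcal K_p$ freely generated by $G$. It is contractible compatibly with its structure maps. Its underlying object is a finite sum of shifts of translates of $G$, one of which is $G$ itself. Thus $Y\oplus\widetilde G$ is homotopy equivalent to $Y$, and its underlying object lies in $\mathcal C_0$. The two homotopy categories are therefore equivalent.

*Proof of (F2).* Let $Z$ be the total object of $X'\to X\to X''$, so that $[Z]=[X']-[X]+[X'']$. The sequence splits in $\mathcal C$, so the underlying module of $Z$ is contractible. Hence $Z^{\oplus\mathbb N}$ also has contractible, and therefore perfect, underlying module. It is thus again an object of $\mathcal C$ with the same kind of structure. The isomorphism $Z\oplus Z^{\oplus\mathbb N}\cong Z^{\oplus\mathbb N}$ gives $[Z]=0$. ∎
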